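\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\re}{\mathsf e}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}

\title{The fractional porous medium limit of an inelastic\\
Boltzmann equation with heavy-tailed equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
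\maketitle

\begin{center}\small
\parbox{0.85\textwidth}{
\textbf{Abstract.} We study the hydrodynamic limit of the nonlinear
Boltzmann equation for a Maxwell gas with a random restitution
coefficient, in which energy is conserved in the mean. The collisions
produce equilibria with power tails of some index $a>2$. For $2<a<3$ we
prove that the Euler approximation fails, and that the temperature
converges instead to the solution of
$\partial_tT+D(-\Delta)^{(a-2)/2}T^{a/2}=0$. The convergence is strong and
has an algebraic rate. It holds in every dimension, on every bounded time
interval, for initial data of constant density which are analytic in space.
The data may be large and far from local equilibrium, and need not have
heavy tails.}
\end{center}

\section{Introduction}

Inelastic Maxwell models describe a granular gas whose collision frequency
does not depend on the relative velocity \cite{BCG,BK}. A supply of energy
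can be incorporated by drawing the restitution coefficient $\re$ at random
in each collision, and allowing it to exceed one \cite{BTF}. Carrillo,
Cordier and Toscani \cite{CCT} showed that a Maxwell gas in which gains and
losses balance in the mean has steady states with power tails. On the torus
$\T^d=\R^d/(2\pi\mathbb Z)^d$, $d\ge1$, the model reads
\begin{equation}\label{boltz}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad x\in\T^d,\ v\in\R^d .
\end{equation}
Two particles with velocities $v,w$ leave a collision with velocities
\[
v'=Av+Bw,\quad w'=Aw+Bv,\qquad
B=\beta\,\omega\otimes\omega,\quad A=I-B,\quad\beta=\frac{1+\re}2,
\]
where $\omega$ is uniform on $S^{d-1}$ and independent of $\re$. Writing
$\E$ for the expectation and $\rho_f=\int f\dd v$, the collision operator is
\[
\begin{gathered}
Q(f,g)=Q_+(f,g)-\tfrac12(\rho_fg+\rho_gf),\\
\int Q_+(f,g)\varphi\dd v
=\frac12\iint f(v)g(w)\,\E[\varphi(v')+\varphi(w')]\dd v\dd w .
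\end{gathered}
\]
A collision preserves $v+w$ and changes $|v|^2+|w|^2$ by
$\frac12(\re^2-1)((v-w)\cdot\omega)^2$. If $\E\,\re^2=1$, or equivalently
$\E\beta^2=\E\beta$, the operator $Q$ therefore conserves
\[
m(f)=(\rho_f,j_f,E_f)=\int(1,v,|v|^2)f\dd v .
\]
The higher moments are governed by the function
\[
\lambda(s)=\E\bigl(|An|^s+|Bn|^s\bigr),\qquad |n|=1,
\]
which does not depend on $n$.

\begin{defi}[Admissible laws]\label{adm}
The law of $\re$ is admissible if
\begin{itemize}
\item[(a)] it has a density with bounded support in $[0,\infty)$, and
$\E\,\re^2=1$;
\item[(b)] $\lambda(a)=1$ for some $a\in(2,3)$.
\end{itemize}
We then set $\alpha=a-2\in(0,1)$.
\end{defi}

Since $\lambda$ is strictly convex and $\lambda(2)=1$, we have $\lambda<1$
on $(2,a)$ and $\lambda>1$ on $(a,\infty)$. We show in Section \ref{laws}
that every $a\in(2,3)$ occurs in every dimension, and that for $d=1$
condition (b) follows from (a) as soon as $\re\le3/2$.

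For an admissible law there is a radial equilibrium $M$ of unit mass and
covariance $I$. Its moments are finite exactly for the orders below $a$. The
local equilibria are
\begin{equation}\label{loceq}
M_U(v)=\frac{\rho}{T^{d/2}}\,M\Bigl(\frac{v-u}{\sqrt T}\Bigr),\qquad
U=m(M_U)=\bigl(\rho,\rho u,\rho(|u|^2+dT)\bigr).
\end{equation}
They have finite energy and are symmetric about $u$, so a formal closure of
the conservation laws gives the compressible Euler equations. However, the
integral defining their energy flux is not absolutely convergent.

Our main result (Theorem \ref{main}) identifies the actual macroscopic
behavior. If $\eps$ is the Knudsen number, energy is transported over
macroscopic distances after $\eps^{-\alpha}$ collision times, long before
the Euler time $\eps^{-1}$. On this scale, starting from constant density,
the density and the bulk velocity do not move, and the temperature solves
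the fractional porous medium equation \cite{PQRV}
\begin{equation}\label{fpm}
\partial_tT+D\,(-\Delta)^{\alpha/2}\,T^{1+\alpha/2}=0 .
\end{equation}
Both the order of the operator and the power in the nonlinearity are fixed by
the root of $\lambda(a)=1$.

Fractional diffusion has been obtained from collisional models in two ways.
Furioli, Pulvirenti, Terraneo and Toscani \cite{FPTT} derived a linear
fractional Fokker--Planck equation in the velocity variable. They took the
grazing limit of the homogeneous inelastic Kac model of \cite{PT}, for data
having the tails of a L\'evy law. Fractional diffusion in space was derived
from linear Boltzmann equations by Mellet, Mischler and Mouhot \cite{MMM}
and by Jara, Komorowski and Olla \cite{JKO}. This theory now covers a wide
class of linear operators \cite{BM}, including operators which conserve
mass, momentum and energy \cite{HM,BKM}. In these works the anomaly is put
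in through the data, the background or the collision frequency, and the
limit is linear. Nonlinear problems were proposed as a goal by Mellet
\cite{Mel}. For inelastic Maxwell gases, the divergence of Chapman--Enskog
coefficients has been observed at a formal level \cite{San,BGM}. We are not
aware of an earlier derivation of a fractional hydrodynamic equation from a
Boltzmann equation whose heavy tails are created by the binary collisions
themselves.

There are two main difficulties. No $H$-theorem is known for \eqref{boltz},
and $M$ is not explicit. Moreover, energy is carried by particles of speed
$1/\eps$, for which $f$ is not expected to be close to a local equilibrium
in relative terms. As in \cite{Mel}, we correct the test function, in our
case $|v|^2$. The correction has to follow the whole cascade of collisions
started by a fast particle. It is the characteristic function of a random
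series of the type studied by Kesten and Goldie \cite{Kes,Gol}. As in
Nishida's work on the Euler limit \cite{Nis}, stability comes from
analyticity in $x$. Because $\alpha<1$, an arbitrarily slow decrease of the
radius of analyticity suffices, and this allows large data and arbitrary
times. We do not treat the case $a\ge3$, nonconstant initial densities, or
data of finite regularity.

\section{Preliminary results}

From now on the law of $\re$ is admissible. We write $L^1_s$ for the space
of complex functions with $|g|_s=\int|g|\jp v^s\dd v<\infty$, where
$\jp v^2=1+|v|^2$, and we fix
\[
p=2+\alpha/2,\qquad \Lambda=(-\Delta)^{\alpha/2}.
\]
Since $A$ and $B$ are bounded,
\begin{equation}\label{tame}
|Q(f,g)|_s\le C\bigl(|f|_s|g|_0+|f|_0|g|_s\bigr).
\end{equation}
For $2<s\le3$ we have
$\bigl||x+y|^s-|x|^s-|y|^s\bigr|\le C(|x|^{s-1}|y|+|x||y|^{s-1})$, whence
\begin{equation}\label{povz}
\bigl|\E(|v'|^s+|w'|^s)-\lambda(s)(|v|^s+|w|^s)\bigr|\le C\jp v^2\jp w^2 .
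\end{equation}
In particular, the rate of production of the moment of order $a$,
\[
J(f)=\iint\Gamma(v,w)f(v)f(w)\dd v\dd w,\qquad
\Gamma=\tfrac12\E\bigl(|v'|^a+|w'|^a-|v|^a-|w|^a\bigr),
\]
is a bounded quadratic form on $L^1_2$.

The randomness of $\re$ has a smoothing effect. By polar coordinates, the
vector $Bn=\beta(n\cdot\omega)\omega$ has a density. For $v\ne w$ the laws
of $v'$ and $w'$ are images of this density by affine similarities, which
can locally be chosen continuous in $(v,w)$. Hence
\begin{equation}\label{cont}
(v,w)\mapsto Q_+(\delta_v,\delta_w)\ \text{ is continuous from }
\{v\ne w\}\text{ to }L^1_s .
\end{equation}

Existence of the equilibrium and weak convergence to it are known for models
of this kind \cite{CCT}. We include the short proof, based on the Fourier
metric of \cite{GTW}.

\begin{prop}[The equilibrium]\label{equil}
There is a radial probability density $M$ with covariance $I$ such that
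$Q(M,M)=0$ and $M\in L^1_s$ for all $s<a$. Moreover:
\begin{itemize}
\item[A)] $J(M)>0$, and $J(M_U)=J(M)\rho^2T^{a/2}$.
\item[B)] If a probability density $F_0$ belongs to $L^1_s$ for all $s<a$,
the solution of $\partial_tF=Q(F,F)$, $F(0)=F_0$, converges to $M_{m(F_0)}$
in $L^1_p$ as $t\to\infty$.
\end{itemize}
\end{prop}

\begin{proof}
Let $2<s<a$. The map $F\mapsto Q_+(F,F)$ preserves the radial probability
measures of covariance $I$, and sends $\widehat F(\xi)$ to
$\E\widehat F(A\xi)\widehat F(B\xi)$. It therefore contracts the distance
$\sup|\widehat F-\widehat G|/|\xi|^s$ by the factor $\lambda(s)<1$. By
\eqref{povz} the iterates of the Gaussian have bounded moments of order $s$.
They converge to a fixed point $M$ with covariance $I$ and the stated
moments. By \eqref{cont}, the singular part of $M=Q_+(M,M)$ is
$\sum_vM(\{v\})^2\delta_v$. Thus $M(\{v\})=M(\{v\})^2$, so $M$ has no atoms
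and has a density.

A) Since $\lambda(a)=1$, we have $J(M)=\E(|X+Y|^a-|X|^a-|Y|^a)$, where
$X=Av$, $Y=Bw$ and $v,w$ are independent with law $M$. We may replace $Y$ by
$-Y$, and for $X,Y\neq0$
\[
\tfrac12\bigl(|X+Y|^a+|X-Y|^a\bigr)\ge(|X|^2+|Y|^2)^{a/2}>|X|^a+|Y|^a .
\]
Hence $J(M)>0$. Translating $M$ by $u$ changes $J$ by
$\int Q(M,M)(|v+u|^a-|v|^a)\dd v=0$; the weak form applies because the test
function grows at most quadratically. Scaling gives the formula for
$J(M_U)$.

B) We may assume $m(F_0)=m(M)$. By \eqref{povz}, $|F(t)|_s$ is bounded. The
covariance of $F$ is $I+\Sigma$ with $\Sigma$ traceless, and
\begin{equation}\label{stress}
\Sigma'=\E(A\Sigma A+B\Sigma B)-\Sigma=-\frac{2\E\beta}{d+2}\,\Sigma .
\end{equation}
Put $\Sigma[\xi]=\frac12\xi\cdot\Sigma\xi$. The function
$r=\widehat F-\widehat M+\Sigma[\xi]$ is $O(|\xi|^s)$ and solves
\begin{align*}
\partial_tr+r={}&\E\bigl[r(A\xi)\widehat F(B\xi)+\widehat M(A\xi)r(B\xi)\bigr]\\
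&+\E\bigl[\Sigma[A\xi](1-\widehat F(B\xi))+\Sigma[B\xi](1-\widehat M(A\xi))\bigr].
\end{align*}
The last line is bounded by $C|\Sigma||\xi|^s$. By Gronwall's lemma
$\sup|r|/|\xi|^s\to0$, so $F(t)\to M$ weakly. Since $M\otimes M$ does not
charge the diagonal, \eqref{cont} and Skorokhod's representation give
$Q_+(F,F)\to M$ in $L^1$. The equation $\partial_tF+F=Q_+(F,F)$ then yields
$F\to M$ in $L^1$, and in $L^1_p$ by interpolation with some $s>p$.
\end{proof}

By A), the moment of order $a$ of $M$ is infinite, since otherwise
$J(M)=\int Q(M,M)|v|^a\dd v=0$. We shall need the equilibria for complex
values of $U$. Let $X=\{g\in L^1_p:m(g)=0\}$.

\begin{prop}[Complex equilibria and their stability]\label{gap}
Every compact set of real states $U$ with $\rho,T>0$ has a neighborhood in
$\C^{d+2}$ to which $U\mapsto M_U\in L^1_p$ extends holomorphically, with
$Q(M_U,M_U)=0$ and $m(M_U)=U$. The operators $L_Ug=2Q(M_U,g)$ and
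$\Pi_Ug=(\partial_UM_U)\,m(g)$ satisfy $L_U\Pi_U=0$ and, uniformly in this
neighborhood,
\begin{equation}\label{decay}
\|\e^{\sigma L_U}(1-\Pi_U)\|_{L^1_p\to L^1_p}\le C\e^{-c\sigma},
\qquad\sigma\ge0 .
\end{equation}
\end{prop}

\begin{proof}
We first show that for real $U$ the spectrum of the bounded operator $L_U$
on $X$ lies in the open left half-plane. By a change of variables we may
take $M_U=M$. Then $L_U=\cK-1$ on $X$, where
\[
\cK g=\int g(v)k_v\dd v,\qquad k_v=2Q_+(M,\delta_v).
\]
By \eqref{cont} and dominated convergence, $v\mapsto k_v$ is continuous in
$L^1_p$. Hence $g\mapsto\cK(g\mathbf 1_{|v|\le R})$ is compact. By
\eqref{povz}, $\limsup_{|v|\to\infty}|k_v|_p/\jp v^p\le\lambda(p)$. The
essential spectral radius of $\cK$ is thus at most $\lambda(p)<1$, and it
remains to exclude eigenvalues.

Let $\cK g=zg$ with $g\in X$ and $\Real z\ge1$. The matrix $\Sigma$ of
second moments of $g$ is traceless, and as in \eqref{stress}
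$z\Sigma=(1-\frac{2\E\beta}{d+2})\Sigma$. Hence $\Sigma=0$ and
$\sup|\widehat g|/|\xi|^p$ is finite. Since
\[
z\widehat g(\xi)=\E[\widehat g(A\xi)\widehat M(B\xi)+\widehat g(B\xi)\widehat M(A\xi)]
\]
and $\lambda(p)<|z|$, this supremum vanishes.

It follows that the derivative $(L_U,m)$ of the map
$f\mapsto(Q(f,f),m(f))\in X\times\C^{d+2}$ is invertible at each real $M_U$.
The holomorphic inverse function theorem gives local extensions of $M_U$.
They coincide with \eqref{loceq} for real $U$ by local uniqueness, and
therefore patch together. Differentiation in $U$ gives $L_U\Pi_U=0$ and
shows that $1-\Pi_U$ takes values in $X$. Finally, exponential decay of
$\e^{\sigma L_U}$ on $X$ is stable under small bounded perturbations of
$L_U$, and \eqref{decay} follows by compactness.
\end{proof}

We turn to the limit equation, whose regularity theory in $\R^d$ is
developed in \cite{VPQR}. We use two published results on the operator
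$\partial_t+b(t,x)\Lambda$, where $b$ lies between two positive constants.
\begin{itemize}
\item[(H)] \cite{CD} A bounded function with
$|\partial_tw+b\Lambda w|\le C_1$ on $(-1,0]\times\R^d$, in the viscosity
sense, is H\"older continuous on $(-\frac12,0]\times\R^d$, with norm at most
$C(\|w\|_\infty+C_1)$. The exponent and $C$ depend only on $d$, $\alpha$
and the bounds on $b$.
\item[(S)] \cite{MP} Let $0<\vartheta<1-\alpha$ and
$b,q,g\in L^\infty(0,t_*;C^\vartheta)$. The problem
$\partial_tw+b\Lambda w+qw=g$, $w(0)=0$, has a unique solution in
$L^\infty(0,t_*;C^{\alpha+\vartheta})$. Its norm is at most a constant times
that of $g$, and the constant depends on $b,q$ only through their norms and
$\inf b$.
\end{itemize}

\begin{prop}[The limit equation]\label{limit}
Let $D>0$ and let $T_0>0$ be real analytic on $\T^d$. Then \eqref{fpm} has a
unique global smooth positive solution with datum $T_0$. On every interval
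$[0,t_*]$ it extends holomorphically in $x$ to a fixed complex strip, where
it is bounded and Lipschitz in $t$.
\end{prop}

\begin{proof}
The function $w=T^{a/2}$ has to solve $\partial_tw+b(w)\Lambda w=0$, with
$b(w)=\frac{aD}2w^{1-2/a}$. We work in the space $Y$ of functions with
$w\in L^\infty(0,t_*;C^{\alpha+\vartheta})$ and
$\partial_tw\in L^\infty(0,t_*;C^\vartheta)$.

By the maximum principle, a positive solution stays between $\min w_0$ and
$\max w_0$. Extending it by $w_0$ for $t<0$ and applying (H), we bound it in
$L^\infty(0,t_*;C^\vartheta)$ for a small $\vartheta$, which we now fix. Then
(S), applied to $w-w_0$, bounds it in $Y$. Applied to the difference of two
solutions, (S) gives uniqueness.

The map $w\mapsto(\partial_tw+b(w)\Lambda w,\,w(0))$, from $Y$ to
$L^\infty(0,t_*;C^\vartheta)\times C^{\alpha+\vartheta}$, is holomorphic
near each positive $w$, and its derivative is invertible by (S). Together
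with the a priori bound, this gives existence by continuation along the data
$(1-\theta)\min w_0+\theta w_0$, $0\le\theta\le1$.

For analyticity we use Angenent's parameter argument \cite{Ang}. By the
inverse function theorem, the solution $w^z\in Y$ with datum
$w_0(\cdot+z)$ is holomorphic in $z$ near $0\in\C^d$. For real $z$
uniqueness gives $w^z(t,x)=w(t,x+z)$, and this provides the extension.
\end{proof}

\section{Convergence to the solution of the fractional porous medium equation}

We study the rescaled equation
\begin{equation}\label{eq}
\eps^\alpha\partial_tf+\eps\,v\cdot\nabla_xf=Q(f,f),\qquad f(0)=f_0 .
\end{equation}
Let us first explain formally where \eqref{fpm} comes from. For a test
function $\psi(v)$ put
\begin{align*}
\cL\psi(v)&=\E[\psi(Av)+\psi(Bv)]-\psi(v),\\
\cN\psi(v,w)&=\tfrac12\E\bigl[\psi(Av+Bw)-\psi(Av)-\psi(Bw)\bigr]\\
&\quad+\tfrac12\E\bigl[\psi(Aw+Bv)-\psi(Aw)-\psi(Bv)\bigr].
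\end{align*}
The operator $\cL$ describes collisions with particles at rest, and
\[
\int Q(f,f)\psi=\rho_f\int f\,\cL\psi+\iint\cN\psi\,f\otimes f,
\qquad\cN|\cdot|^2=0,\qquad\cN|\cdot|^a=\Gamma .
\]
Denote by $[g]_k$ the Fourier coefficients of a function of $x$. Suppose
that $\Psi_k$ satisfies $\cL\Psi_k=i\eps(k\cdot v)\Psi_k$ and
$|\Psi_k|\le|v|^2$. Then the transport term cancels, and \eqref{eq} gives the
exact identity
\begin{equation}\label{ident}
\eps^\alpha\frac{\mathrm d}{\mathrm dt}\Bigl[\int f\Psi_k\Bigr]_k
=\Bigl[(\rho_f-1)\int f\,\cL\Psi_k\Bigr]_k
+\Bigl[\iint\cN\Psi_k\,f\otimes f\Bigr]_k .
\end{equation}
We shall construct such a function with
$\Psi_k=|v|^2-c_*(\eps|k|)^\alpha|v|^a+\dots$ and $c_*>0$. If $\rho_f$ is
close to $1$, \eqref{ident} then becomes
$\partial_tE_f=-c_*\Lambda J(f)$. For $f=M_U$ with $u$ independent of time,
Proposition \ref{equil} turns this into \eqref{fpm}, with
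\begin{equation}\label{D}
D=c_*J(M)/d>0 .
\end{equation}

\begin{theo}\label{main}
Let $d\ge1$, let the law of $\re$ be admissible, and let $D$ be given by
\eqref{D}, with $c_*$ as in Lemma \ref{ext} below. There is $\kappa>0$ with
the following property. Suppose that $f_0\ge0$ satisfies
\begin{itemize}
\item[A)] $x\mapsto f_0(x,\cdot)$ is real analytic from $\T^d$ to $L^1_s$ for
every $s<a$;
\item[B)] $\int f_0(x,v)\dd v=1$ for all $x$.
\end{itemize}
Let $u_0(x)$ and $T_0(x)$ be the mean velocity and the temperature of $f_0$.
Let $T$ be the solution of \eqref{fpm} with datum $T_0$, and set
\[
\overline M(t,x,v)=T(t,x)^{-d/2}\,
M\Bigl(\frac{v-u_0(x)}{\sqrt{T(t,x)}}\Bigr).
\]
Then for every $t_*>0$ there are $\eps_0,C,c>0$ such that, for
$\eps<\eps_0$, equation \eqref{eq} has a unique mild solution
$f_\eps\in L^\infty((0,t_*)\times\T^d;L^1)$. It is nonnegative, and for
$0\le t\le t_*$
\begin{equation}\label{conv}
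\sup_{x\in\T^d}\int\bigl|f_\eps-\overline M\bigr|(t,x,v)\,
\jp v^{2+\alpha/2}\dd v\le C\bigl(\eps^\kappa+\e^{-ct/\eps^\alpha}\bigr).
\end{equation}
The density, mean velocity and temperature of $f_\eps$ differ from $1$,
$u_0$ and $T$ by at most $C\eps^\kappa$, uniformly on $[0,t_*]\times\T^d$.
\end{theo}

The proof requires four lemmas. The first one constructs the test function.
Since $\lambda(2)=1$, the formula
\[
P\varphi(y)=|y|^{-2}\,\E\bigl[|Ay|^2\varphi(Ay)+|By|^2\varphi(By)\bigr]
\]
defines a Markov chain $(Y_j)$ on $\R^d\setminus\{0\}$. It is the velocity of
the particle which carries a marked unit of energy through a gas at rest. If
$Y_0=y$, then
\begin{equation}\label{chain}
\E|Y_j|^\gamma=\lambda(2+\gamma)^j|y|^\gamma .
\end{equation}
Let $\sigma_j$ be independent exponential times of mean one, independent of
the chain, and put
\[
Z_y=\sum_{j\ge0}\sigma_jY_j,\qquad
\Phi_k(y)=\E\,\e^{-ik\cdot Z_y},\qquad\Phi_k(0)=1 .
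\]
By \eqref{chain} and the subadditivity of $|\cdot|^\gamma$, the series
converges and $\E|Z_y|^\gamma\le C_\gamma|y|^\gamma$ for $0<\gamma<\alpha$.
Conditioning on the first step gives
\begin{equation}\label{Phi}
P\Phi_k-\Phi_k=i(k\cdot y)\Phi_k .
\end{equation}

\begin{lem}\label{ext}
There are $c_*>0$ and $\mu\in(0,1-\alpha)$ such that, for all
$k,y,y'\in\R^d$ and $0<\gamma<\alpha$,
\begin{gather}
|\Phi_k(y)-\Phi_k(y')|\le C_\gamma|k|^\gamma|y-y'|^\gamma,\label{hold}\\
\bigl|\Phi_k(y)-1+c_*(|k||y|)^\alpha\bigr|\le C(|k||y|)^{\alpha+\mu}.
\label{expa}
\end{gather}
\end{lem}

\begin{proof}
If $O$ is a nonzero multiple of an orthogonal matrix, $Z_{Oy}$ has the law of
$OZ_y$. Given $y,y'\ne0$, there is such an $O$ with $Oy=y'$ and
$\|O-I\|=|y-y'|/|y|$: take a scalar if $d=1$, and otherwise a dilation
composed with a rotation in a plane containing $y$ and $y'$. Hence
$|\Phi_k(y)-\Phi_k(y')|\le2\E|k\cdot(O-I)Z_y|^\gamma$, which gives
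\eqref{hold}. For $y'=0$ take $O=0$.

By the same covariance, it is enough to prove \eqref{expa} for one unit
vector $k$. Set $\varphi=1-\Phi_k$. By \eqref{Phi}, the function
$g=\varphi-P\varphi$ satisfies $|g|\le\min(|y|,2)$. We use the Mellin
transform
\[
\widetilde\varphi(z,n)=\int_0^\infty r^{-z-1}\varphi(rn)\dd r,\qquad
n\in S^{d-1},
\]
with values in $L^2(S^{d-1})$. The function $\widetilde\varphi$ is
holomorphic for $0<\Real z<\alpha$, and $\widetilde g$ for $0<\Real z<1$.
Both are square integrable on vertical lines, locally uniformly in
$\Real z$.

The operator $P$ commutes with dilations and orthogonal maps. On the
spherical harmonics of degree $l$ the equation therefore reads
$(1-\lambda_l(z))\widetilde\varphi_l=\widetilde g_l$, where
\[
\lambda_l(z)=\E\Bigl[|An|^{2+z}p_l\Bigl(\frac{n\cdot An}{|An|}\Bigr)\Bigr]
+\E\bigl[\beta^{2+z}\bigr]\,
\E\bigl[|n\cdot\omega|^{2+z}p_l(|n\cdot\omega|)\bigr].
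\]
Here $p_l$ is the zonal polynomial normalized by $p_l(1)=1$, so that
$|p_l|\le1$. For $d=1$ we have $l\in\{0,1\}$ and $p_l(t)=t^l$.

Let $\Real z=\alpha$. The two terms of $\lambda_l(z)$ are bounded in modulus
by $\E|An|^a$ and $\E|Bn|^a$, whose sum is one. The second term tends to
zero as $l+|\Imag z|\to\infty$. Indeed, its first factor tends to zero as
$|\Imag z|\to\infty$ by the Riemann--Lebesgue lemma. Its second factor tends
to zero as $l\to\infty$, locally uniformly in $z$, by Bessel's inequality.

Moreover, $\lambda_l(z)=1$ forces both bounds to be attained. As $\beta$ has
a density, this requires $z=\alpha$, and also $l=0$ if $d\ge2$. If $d=1$ and
$l=1$, the first bound is not attained, because $\beta>1$ with positive
probability. Finally $\lambda_0'(\alpha)=\lambda'(a)>0$, and the $\lambda_l$
are Lipschitz on $0\le\Real z\le1$, uniformly in $l$.

Consequently there is a strip $|\Real z-\alpha|\le\mu_0$ in which the
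functions $(1-\lambda_l)^{-1}$ are holomorphic and uniformly bounded, once a
simple pole at $z=\alpha$ has been subtracted for $l=0$. The residue of
$\widetilde\varphi$ is thus independent of $n$. Now
$|y|^\alpha\mathbf 1_{|y|\le1}$ has transform $1/(\alpha-z)$. For a suitable
constant $c_*$, the transform of
$\varphi_1=\varphi-c_*|y|^\alpha\mathbf 1_{|y|\le1}$ therefore extends to the
strip, with bounded $L^2$ norms on vertical lines. By the Paley--Wiener
theorem,
\[
\int|\varphi_1(y)|^2|y|^{-2(\alpha+\mu_0)-d}\dd y<\infty .
\]
Let $r\le\frac12$. On the annulus $\frac12\le|y|\le2$, the function
$\varphi_1(r\,\cdot)$ has $L^2$ norm at most $Cr^{\alpha+\mu_0}$ and, by
\eqref{hold}, $C^\gamma$ norm at most $C_\gamma r^\gamma$. By interpolation
it is bounded by $Cr^{\theta(\alpha+\mu_0)+(1-\theta)\gamma}$, where
$\theta=2\gamma/(2\gamma+d)$. For $\gamma$ close to $\alpha$ this exponent
exceeds $\alpha$. This proves \eqref{expa} for $|y|\le\frac12$, and for
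larger $|y|$ it is trivial.

Since $\Phi_k(-y)=\overline{\Phi_k(y)}$ and $|\Phi_k|\le1$, the constant
$c_*$ is real and nonnegative. Suppose $c_*=0$, and let
$\alpha<\gamma<\alpha+\mu$ and $y\ne0$. By \eqref{expa},
\[
\E|Z_y|^\gamma=C\int\bigl(1-\Real\Phi_k(y)\bigr)|k|^{-d-\gamma}\dd k<\infty .
\]
On the other hand, conditioning on everything except $\sigma_j$,
\[
\E|Z_y|^\gamma\ge\inf_{t\in\R}\E|\sigma_0-t|^\gamma\ \E|Y_j|^\gamma .
\]
By \eqref{chain} the right-hand side tends to infinity with $j$. Hence
$c_*>0$.
\end{proof}

We can now fix all the exponents:
\begin{equation}\label{expo}
\begin{gathered}
\nu=\min\Bigl(\frac\alpha8,\frac\mu4,\frac{1-\alpha}2\Bigr),\qquad
N=3d+2,\qquad\kappa=\frac{(1-\alpha)\nu}{4N},\\
s=a-\kappa,\qquad\gamma=s-2=\alpha-\kappa .
\end{gathered}
\end{equation}
Then $\gamma\ge3\alpha/4$ and $(1-\alpha)(s-p)\ge\kappa$. We set
$\Psi_k(v)=|v|^2\Phi_{\eps k}(v)$. By \eqref{Phi},
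$\cL\Psi_k=i\eps(k\cdot v)\Psi_k$, so \eqref{ident} holds.

\begin{lem}\label{kern}
For $\eps\le1$ and all $k,v,w$,
\begin{gather}
\bigl|\Psi_k-|v|^2\bigr|+|\cL\Psi_k|\le C\jp k\,\eps^\gamma|v|^s,\label{k1}\\
\bigl|\cN\Psi_k+c_*(\eps|k|)^\alpha\Gamma\bigr|
\le C\jp k\,\eps^{\alpha+\nu}\jp v^s\jp w^s.\label{k2}
\end{gather}
\end{lem}

\begin{proof}
Put $\psi=\Psi_k-|v|^2$. Then $\cL\Psi_k=\cL\psi$ and $\cN\Psi_k=\cN\psi$.
By \eqref{hold}, $|\psi|\le C(\eps|k|)^\gamma|v|^s$, and \eqref{k1} follows.
To prove \eqref{k2} we may assume $|w|\le|v|$.

If $|v|\le\eps^{-1/2}$, we apply $\cN$ to
$\psi+c_*(\eps|k|)^\alpha|\cdot|^a$ and use \eqref{expa}. The left-hand side
of \eqref{k2} is at most
\[
C(\eps|k|)^{\alpha+\mu}|v|^{a+\mu}
\le C\jp k\,\eps^{\alpha+(\mu-\kappa)/2}|v|^s,
\]
and $(\mu-\kappa)/2\ge\nu$.

If $|v|>\eps^{-1/2}$, we bound the two terms separately. By \eqref{hold},
the differences $\psi(Av+Bw)-\psi(Av)$ and $\psi(Bv+Aw)-\psi(Bv)$ are at most
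$C(\eps|k|)^\gamma(|v|^2|w|^\gamma+|v|^{1+\gamma}|w|)$. Hence
$|\cN\psi|\le C(\eps|k|)^\gamma|v|^2|w|^\gamma$. Also
$|\Gamma|\le C|v|^2\jp w^2$. It remains to note that
$|v|^2\le\eps^{\gamma/2}|v|^s$ and $3\gamma/2\ge\alpha+\nu$.
\end{proof}

The next lemma propagates the moment of order $s$ uniformly in $\eps$, for
complex-valued solutions. Let $W_q=W^{2d,1}(\T^d;L^1_q)$. We shall often use
the embedding $W^{d,1}(\T^d)\subset L^\infty$, which holds for functions with
values in any Banach space. Fix $r_1>0$ such that
$\lambda(s)(1+r_1)<1-r_1$.

\begin{lem}\label{mom}
Let $f\in C([t_0,t_1];W_s)$ be a complex mild solution of the equation in
\eqref{eq} such that, for all $t$ and $x$,
\[
|f(t,x)|_0\le1+r_1,\qquad\Real\rho_f(t,x)\ge1-r_1,\qquad
\|f(t)\|_{W_2}+\|f(t_0)\|_{W_s}\le K_0 .
\]
Then $\|f(t)\|_{W_s}\le K$ on $[t_0,t_1]$, where $K$ depends on $K_0$ but
not on $\eps,t_0,t_1$.
\end{lem}

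\begin{proof}
For a multi-index $|n|\le2d$ put $I_n=\iint|\partial_x^nf||v|^s\dd v\dd x$.
We have
\[
(\eps^\alpha\partial_t+\eps v\cdot\nabla_x+\Real\rho_f)|\partial^nf|
\le|\partial^nQ_+(f,f)|+C\sum_{j<n}|\partial^{n-j}\rho_f||\partial^jf| .
\]
Integrate against $|v|^s$, and use Leibniz' rule and \eqref{povz}. The
transport term disappears. The terms in which the weight falls on
$\partial^nf$ contribute at most $(\lambda(s)(1+r_1)-1+r_1)I_n=-cI_n$. The
remainder in \eqref{povz} contributes at most $CK_0^2$. All other terms are
bounded by multiples of
\[
\int_{\T^d}|\partial^{n-j}f|_0\Bigl(\int|\partial^jf||v|^s\dd v\Bigr)\dd x,
\qquad j<n .
\]
If $|n-j|\le d$, the first factor is bounded by $CK_0$. Otherwise
$|j|+d<|n|$, and the second factor is bounded by $C\sum_{|i|<|n|}I_i$. Thus
\[
\eps^\alpha I_n'\le-cI_n+C\Bigl(1+\sum_{|i|<|n|}I_i\Bigr),
\]
and the lemma follows by induction on $|n|$.
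\end{proof}

We now introduce the analytic norms. For a Banach space $\mathcal X$ and
$0<\delta\le1$, let $\cA_\delta(\mathcal X)$ be the completion of the
$\mathcal X$-valued trigonometric polynomials for the norm
\[
\sup_{b\in\R^d,\ |b|\le\delta}\|g(\cdot+ib)\|_{W^{2d,1}(\T^d;\mathcal X)} .
\]
We denote this norm by $\|g\|_{\delta,q}$ if $\mathcal X=L^1_q$, and by
$\|g\|_\delta$ otherwise. It is continuous in $\delta$. It controls the
supremum of $g$ on the strip of width $\delta$, and is controlled by the
supremum on any wider strip. By Leibniz' rule, bounded bilinear maps act on
these spaces with constants independent of $\delta$, and so does estimate
\eqref{tame}. For $0<\eta<\delta$,
\begin{equation}\label{cauchy}
\begin{gathered}
\|\nabla g\|_{\delta-\eta}\le C\eta^{-1}\|g\|_\delta,\qquad
\|\Lambda g\|_{\delta-\eta}\le C\eta^{-\alpha}\|g\|_\delta,\\
|[g]_k|\le C\e^{-\delta|k|}\|g\|_\delta,\qquad
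\|\e^{ik\cdot x}\|_\delta\le C\jp k^{2d}\e^{\delta|k|}.
\end{gathered}
\end{equation}
The first inequality is Cauchy's estimate. The second follows from it and
the singular integral formula for $\Lambda$, since
$\int\min(1,|h|/\eta)|h|^{-d-\alpha}\dd h=C\eta^{-\alpha}$. The third is
obtained by a shift of contour.

Free transport, $S_\sigma g(x,v)=g(x-\sigma v,v)$, is a strongly continuous
group of isometries of $\cA_\delta(L^1_q)$. For $2\le q\le s$ and
$\sigma\ge0$,
\begin{equation}\label{transp}
\|(S_\sigma-1)g\|_{\delta-\eta,q}\le C(\sigma/\eta)^{s-q}\|g\|_{\delta,s}.
\end{equation}
Indeed, for fixed $v$ and $b$, and with norms in $W^{2d,1}(\T^d)$, the
difference is at most
\[
\min\bigl(2\|g\|,\sigma|v|\|\nabla g\|\bigr)
\le2(\sigma|v|/\eta)^{s-q}\bigl(\|g\|+\eta\|\nabla g\|\bigr).
\]

Fix $f_0$ and $t_*$ as in Theorem \ref{main}, and put
$\overline U=(1,u_0,|u_0|^2+dT)$, so that $\overline M=M_{\overline U}$. We
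choose $\delta_0\in(0,1]$ so small that the following holds on the strip
$|\Imag z|\le2\delta_0$, for $0\le t\le t_*$.
\begin{itemize}
\item[(i)] The functions $f_0\in L^1_s$, $\overline U(t)$ and
$\overline M(t)\in L^1_p$ are holomorphic and bounded, the last two are
Lipschitz in $t$, and \eqref{decay} holds at $U=\overline U(t,z)$.
\item[(ii)] $|\overline M(t,z)|_0\le1+r_1/2$.
\item[(iii)] The solution of $\partial_\sigma F=Q(F,F)$, $F(0,z)=f_0(z)$,
exists for all $\sigma\geq0$, is holomorphic in $z$, and satisfies
$|F(\sigma,z)-\overline M(0,z)|_p\le C\e^{-c\sigma}$.
\end{itemize}
Properties (i) and (ii) follow from Propositions \ref{gap} and \ref{limit}.
For (iii), note that $Q$ is quadratic with values in $X$. Hence by
\eqref{decay} there is a fixed radius within which $M_U$ attracts
exponentially all data with moments $U$. For real $x$, $F(\sigma,x)$ enters
this ball in finite time, by Proposition \ref{equil}. The same is then true
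for complex $z$ near $x$, and we conclude by compactness of $\T^d$. By
Proposition \ref{equil} and analytic continuation, the last component of
$\overline U$ satisfies on the strip
\begin{equation}\label{Ebar}
\partial_t\overline E=-c_*\Lambda J(\overline M).
\end{equation}

We let the radius decrease according to
\[
\delta(t)=\delta_0\Bigl(1-\frac t{2t_*}\Bigr).
\]
We call $f$ a \emph{$K$-solution} on $[0,t_1]$, $t_1\le t_*$, if for every
$t\le t_1$ it is a mild solution of \eqref{eq} in
$C([0,t];\cA_{\delta(t)}(L^1_s))$ and $\|f(t)\|_{\delta(t),s}\le K$. For
such a solution we put
\begin{gather*}
H(t)=\|f(t)-\overline M(t)\|_{\delta(t),p},\qquad
V(t)=\|m(f(t))-\overline U(t)\|_{\delta(t)},\\
r(t',t)=f(t)-f(t')-\eps^{-\alpha}\int_{t'}^tQ(f,f)(\theta)\dd\theta .
\end{gather*}
The last lemma shows that transport is negligible during a bounded number of
collision times, and it controls the conserved quantities by $H$.

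\begin{lem}\label{macro}
Let $f$ be a $K$-solution on $[0,t_1]$ and let $\sigma_1\ge1$.
\begin{itemize}
\item[A)] If $0\le t'\le t\le t''\le t_1$, $t-t'\le\sigma_1\eps^\alpha$ and
$2\le q\le s$, then
\[
\|r(t',t)\|_{\delta(t''),q}\le
C\Bigl(\frac{\eps}{\eps^\alpha+t''-t}\Bigr)^{s-q}.
\]
In particular $\|r(t',t)\|_{\delta(t),p}\le C\eps^\kappa$.
\item[B)] For $t\le t_1$,
\[
V(t)\le C\eps^\kappa+C\int_0^t(t-\theta)^{-\alpha}H(\theta)\dd\theta .
\]
\end{itemize}
The constants may depend on $K$ and $\sigma_1$, but not on $\eps$ or $t_1$.
\end{lem}

\begin{proof}
A) By Duhamel's formula,
\[
r(t',t)=(S_{\eps^{1-\alpha}(t-t')}-1)f(t')+\eps^{-\alpha}\int_{t'}^t
(S_{\eps^{1-\alpha}(t-\theta)}-1)Q(f,f)(\theta)\dd\theta .
\]
To the term at time $\theta\in[t',t]$ we apply \eqref{transp} with
$\eta=\delta(\theta)-\delta(t'')$. The claim follows from
\[
\frac{\eps^{1-\alpha}(t-\theta)}{(t-\theta)+(t''-t)}
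\le\frac{\sigma_1\eps}{\eps^\alpha+t''-t}.
\]

B) Put $\ell=\eps^{\nu/(2N)}\ge\eps^\alpha$ and $t_-=\max(t-\ell,0)$. We use
part A) on $[t_-,t]$. On $[0,t_-]$, where a margin of analyticity is
available, we use \eqref{ident}.

Starting from $t$, divide $[t_-,t]$ into intervals of length $\eps^\alpha$,
the last one possibly shorter. On each of them the increment of $m(f)$ is
$m(r)$. By A) with $q=2$,
\begin{equation}\label{recent}
\|m(f(t))-m(f(t_-))\|_{\delta(t)}
\le C\sum_{1\le j\le2\ell\eps^{-\alpha}}
\Bigl(\frac{\eps^{1-\alpha}}j\Bigr)^\gamma
\le C\eps^{-\kappa}\ell^{1-\gamma}\le C\eps^\kappa,
\end{equation}
because $\ell^{1-\gamma}\le\ell^{1-\alpha}=\eps^{2\kappa}$. The increment of
$\overline U$ is at most $C\ell\le C\eps^\kappa$. This proves B) if
$t\le\ell$.

Let now $t>\ell$, $\delta=\delta(t)$ and
$2\eta=\delta(t_-)-\delta(t)$. Then $\eta$ is a fixed multiple of $\ell$,
and $\|f(\theta)\|_{\delta+2\eta,s}\le K$ for $\theta\le t_-$. The
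conservation laws
\[
\partial_t\rho_f=-\eps^{1-\alpha}\operatorname{div}j_f,\qquad
\partial_tj_f=-\eps^{1-\alpha}\operatorname{div}\int v\otimes v\,f\dd v
\]
and \eqref{cauchy} give, for $\theta\le t_-$,
\begin{equation}\label{mass}
\|\rho_f(\theta)-1\|_{\delta+\eta}+\|j_f(\theta)-u_0\|_{\delta+\eta}
\le C\eps^{1-\alpha}\ell^{-1}\le C\eps^\kappa .
\end{equation}
For the energy, consider
\[
\cR=E_f(t_-)-E_f(0)+c_*\int_0^{t_-}\Lambda J(f(\theta))\dd\theta .
\]
Divide \eqref{ident} by $\eps^\alpha$ and integrate over $[0,t_-]$. We
replace $\Psi_k$ by $|v|^2$ at the endpoints by means of \eqref{k1}. We bound
the term containing $\rho_f-1$ by \eqref{k1} and \eqref{mass}, and use
\eqref{k2} in the last term. Estimating the Fourier coefficients at radius
$\delta+\eta$, we obtain
\[
|[\cR]_k|\le C\bigl(\eps^\gamma+\eps^{1-\alpha-\kappa}\ell^{-1}+\eps^\nu\bigr)
\jp k\,\e^{-(\delta+\eta)|k|}
\le C\eps^\nu\ell^{-1}\jp k\,\e^{-(\delta+\eta)|k|}.
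\]
Summing the Fourier series,
\[
\|\cR\|_\delta\le C\eps^\nu\ell^{-1}\sum_k\jp k^{2d+1}\e^{-\eta|k|}
\le C\eps^\nu\ell^{-N}=C\eps^{\nu/2}\le C\eps^\kappa .
\]
By \eqref{Ebar},
\[
E_f(t_-)-\overline E(t_-)=\cR-c_*\int_0^{t_-}
\Lambda\bigl(J(f)-J(\overline M)\bigr)(\theta)\dd\theta .
\]
Since $J$ is a bounded quadratic form on $L^1_2$, we have
$\|(J(f)-J(\overline M))(\theta)\|_{\delta(\theta)}\le CH(\theta)$. By
\eqref{cauchy}, the integrand has norm at most
$C(t-\theta)^{-\alpha}H(\theta)$ at radius $\delta(t)$. Together with
\eqref{recent} and \eqref{mass}, this proves B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Picard iteration, \eqref{eq} is locally well posed in
$\cA_\delta(L^1_s)$, with an existence time depending only on $\eps$ and on
the norm of the datum. Hence a solution can be continued as long as
$\|f(t)\|_{\delta(t),s}$ stays bounded, and $H$ is continuous. Throughout,
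$\eps$ is small.

\medskip\noindent\emph{Step 1. Relaxation over one time step.}
By (i) we can fix $\tau\ge1$ such that the pointwise action of
$\e^{\tau L_{\overline U(t)}}(1-\Pi_{\overline U(t)})$ has norm at most
$1/4$ on $\cA_\delta(L^1_p)$, for all $t\le t_*$ and $\delta\le\delta_0$. We
claim that there is $r_0\in(0,1]$, independent of $K$, with the following
property. If $f$ is a $K$-solution and $H\le r_0$ on $[t',t]$, where
$t=t'+\tau\eps^\alpha$, then
\begin{equation}\label{step}
H(t)\le\tfrac12H(t')+C\bigl(V(t')+\eps^\kappa\bigr).
\end{equation}
Put $g(\sigma)=f(t'+\sigma\eps^\alpha)-\overline M(t')$,
$L=L_{\overline U(t')}$ and $\Pi=\Pi_{\overline U(t')}$. Then
\[
g(\sigma)=g(0)+\int_0^\sigma\bigl(Lg+Q(g,g)\bigr)\dd\sigma'
+r(t',t'+\sigma\eps^\alpha).
\]
We use the norm $\|\cdot\|_{\delta(t),p}$, and write $C_0$ for constants
independent of $K$ and $r_0$. On $[0,\tau]$ we have $\|g\|\le2r_0$ and, by
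Lemma \ref{macro}, $\|r\|\le C\eps^\kappa$. Gronwall's lemma gives
$\|g\|\le C_0H(t')+C\eps^\kappa$. Variation of constants for $g-r$ then
yields
\[
\|g(\tau)-\e^{\tau L}g(0)\|\le C_0r_0H(t')+C\eps^\kappa .
\]
Moreover $\e^{\tau L}g(0)=\e^{\tau L}(1-\Pi)g(0)+\Pi g(0)$ has norm at most
$\frac14H(t')+CV(t')$, and $H(t)\le\|g(\tau)\|+C\eps^\alpha$. Thus
\eqref{step} holds if $C_0r_0\le\frac14$. We also take $r_0$ so small that
$H(t)\le r_0$ implies $|f-\overline M|_0\le r_1/2$ on the strip of width
$\delta(t)$.

\medskip\noindent\emph{Step 2. The initial layer.}
By (iii) there is $\sigma_0$ such that
$\|F(\sigma)-\overline M(0)\|_{\delta_0,p}\le r_0/4$ for
$\sigma\ge\sigma_0$. Put $t_0=\sigma_0\eps^\alpha$, and consider times
$t\le t_0+\tau\eps^\alpha$. As long as
\[
G(t)=\|f(t)-F(t/\eps^\alpha)\|_{\delta(t),p}\le1,
\]
estimate \eqref{tame} and Gronwall's lemma bound $\|f(t)\|_{\delta(t),s}$
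independently of $\eps$. Lemma \ref{macro} A), with
$\sigma_1=\sigma_0+\tau$, then gives
\[
G(t)\le C\eps^\kappa+C\eps^{-\alpha}\int_0^tG(\theta)\dd\theta,
\]
so that $G\le C\eps^\kappa<1$. Hence the solution exists on
$[0,t_0+\tau\eps^\alpha]$, with a bound independent of $\eps$, and
$H\le r_0/2$ on $[t_0,t_0+\tau\eps^\alpha]$.

\medskip\noindent\emph{Step 3. Continuation up to $t_*$.}
Suppose that the solution exists on $[0,t_1]$ and that $H\le r_0$ on
$[t_0,t_1]$. For $t\le t_1$ and $|b|\le\delta(t)$, the function
$f(\cdot,\cdot+ib,\cdot)$ is a complex solution on $[t_0,t]$. By (ii), the
choice of $r_0$ and Step 2, it satisfies the assumptions of Lemma
\ref{mom}. Thus $f$ is a $K$-solution on $[0,t_1]$, with $K$ independent of
$\eps$ and $t_1$.

Let $V^*(t)=\sup_{[0,t]}V$. Iterating \eqref{step}, we get for
$t_0\le t\le t_1$
\begin{equation}\label{iter}
H(t)\le\frac{r_0}2\,2^{-\lfloor(t-t_0)/(\tau\eps^\alpha)\rfloor}
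+C\bigl(V^*(t)+\eps^\kappa\bigr),
\end{equation}
while $H\le C$ on $[0,t_0]$. We insert these bounds in Lemma \ref{macro} B).
Since
\[
\int_0^t(t-\theta)^{-\alpha}\e^{-c\theta/\eps^\alpha}\dd\theta
\le C\eps^{\alpha(1-\alpha)}\le C\eps^\kappa
\]
and $V^*$ is nondecreasing, we find
\[
V^*(t)\le C\eps^\kappa+C\int_0^t(t-\theta)^{-\alpha}V^*(\theta)\dd\theta .
\]
The kernel is integrable because $\alpha<1$. By the singular Gronwall lemma,
$V^*\le C\eps^\kappa$ on $[0,t_1]$, with $C$ independent of $t_1\le t_*$.
Then \eqref{iter} gives $H\le3r_0/4$ on $[t_0,t_1]$. By continuity we may
therefore take $t_1=t_*$. Estimate \eqref{conv} follows from \eqref{iter},
and the assertion on the moments from the bound on $V^*$.

\medskip\noindent\emph{Step 4. Uniqueness and positivity.}
For solutions bounded in $L^\infty_xL^1_v$, the $L^1_{x,v}$ norm of a
difference satisfies a linear Gronwall inequality, which gives uniqueness.
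In particular $f$ is real for real $x$. Since
$Q_+(f,f)\ge-2Q_+(f_+,f_-)$, the $L^1_{x,v}$ norm of the negative part $f_-$
satisfies an inequality of the same kind. Hence $f\ge0$.
\end{proof}

The assumptions of Theorem \ref{main} hold for every local Maxwellian of unit
density with analytic velocity $u_0$ and temperature $T_0>0$, whatever their
amplitude. They also hold for $f_0=\sum_{j=1}^n\chi_j(x)g_j(v)$, where the
$\chi_j\ge0$ are analytic with sum one and the $g_j$ are arbitrary compactly
supported probability densities. In both cases all the moments of $f_0$ are
finite, and the tails which carry the energy are produced by the dynamics.

\begin{rem}
In the Euler scaling $\eps\partial_tf+\eps v\cdot\nabla_xf=Q(f,f)$, Theorem
\ref{main} describes times of order $\eps^{1-\alpha}$. During such times the
smooth solution of the Euler equations with data $(1,u_0,T_0)$ moves by
$O(\eps^{1-\alpha})$. The kinetic temperature moves by a quantity of order
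one, unless $T_0$ is constant. Hence, for nonconstant $T_0$, the moments of
$f$ do not converge uniformly to the Euler solution on any interval
$[0,t]$.
\end{rem}

\section{Admissible restitution laws}\label{laws}

We finally check that Definition \ref{adm} is met by a large class of laws.
In one dimension, any nonzero amount of randomness of moderate size leads to
the anomalous regime.

\begin{prop}
\begin{itemize}
\item[A)] If $d=1$, every density on $[0,3/2]$ with $\E\,\re^2=1$ is
admissible.
\item[B)] For every $d\ge1$ and $a\in(2,3)$ there is an admissible law with
$\lambda(a)=1$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\zeta=1-\beta$, so that $\E\beta\zeta=0$.

A) Here $\lambda(s)=\E(|\zeta|^s+\beta^s)$. Since $\zeta<0$ with positive
probability,
\[
\lambda(3)>\E(\zeta^3+\beta^3)=1-3\E\beta\zeta=1 .
\]
On the other hand, $\log\beta\le-\zeta$ gives
\[
\lambda'(2)=\E\bigl[\zeta^2\log|\zeta|+\beta^2\log\beta+\beta\zeta\bigr]
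\le\E\bigl[\zeta^2(\log|\zeta|+1-\zeta)\bigr]<0,
\]
because $-\frac14\le\zeta\le\frac12$. Hence $\lambda-1$ vanishes in $(2,3)$.

B) Consider laws satisfying condition (a). If such a law is supported close
enough to $\re=1$, then $\lambda(a)<1$. For $d\ge2$ this holds by
continuity, since for $\re=1$ we have $|An|^2+|Bn|^2=1$ with both terms
almost surely nonzero. For $d=1$ it follows from $\E\zeta=\E\zeta^2$, which
gives
\[
\lambda(a)-1=\Bigl(\frac{a(a-3)}2+o(1)\Bigr)\E\zeta^2 .
\]
There are also laws satisfying (a) with $\E\,\re^a$ arbitrarily large, and
for these $\lambda(a)>1$. Since $\lambda(a)$ is linear in the law, a convex
combination of two such laws has $\lambda(a)=1$.
\end{proof}

Thus, in every dimension and for every $\alpha\in(0,1)$, equation
\eqref{fpm} is the hydrodynamic limit of a Boltzmann equation of the form
\eqref{boltz}.

\end{document}
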